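\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\FlFl}{FlFlat}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}

\subjclass[2020]{05B35, 05E14, 14C17, 52A39, 52B40}

\begin{document}
\title{Matroidal mixed Eulerian numbers without valuations}
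\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Micha{\l}ek and Weigert proved that the mixed Eulerian numbers of a
loopless matroid carry the same information as its $\G$-invariant. We give a
short proof from the definitions, with no use of valuativity, of the
Derksen--Fink theorem, or of restriction to faces of the permutohedron. The
proof also shows that the numbers with all exponents $0$ or $1$ suffice. We
then derive the explicit formula of the same authors from Pascal's rule,
restoring a missing binomial factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixed Eulerian numbers}
Eulerian numbers count permutations by ascents, and they are also the
normalized volumes of hypersimplices. Passing from volumes to mixed volumes,
Postnikov \cite{Pos} obtained the \emph{mixed Eulerian numbers}. In toric
language, the $n$-dimensional hypersimplices define divisors $L_1,\dots,L_n$
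on the permutohedral variety $X_{\Pi_n}$. For $\bfa\in\N_0^n$ with sum $n$,
the mixed Eulerian number $A(\bfa)$ is the degree of
$L^\bfa:=L_1^{a_1}\cdots L_n^{a_n}$.

A matroid $M$ of rank $r+1$ on $E=\{0,\dots,n\}$ has a class $[X_M]$ of
dimension $r$ on the same variety. Its \emph{matroidal mixed Eulerian numbers}
are
\[
A_M(\bfa):=\int_{X_{\Pi_n}}[X_M]\,L^\bfa,
\qquad \bfa\in\N_0^n,\quad a_1+\dots+a_n=r.
\]
The boolean matroid gives back Postnikov's numbers. Huh and Katz \cite{HK}
found the unsigned coefficients of the reduced characteristic polynomial among
the $A_M(\bfa)$. Berget, Spink and Tseng expressed the Tutte polynomial through
these numbers and asked which invariants they yield in general
\cite[Question~1.4]{BST}. Katz and Kutler \cite{KK} proved that they are
valuative and expanded them as sums over trees. Liu, Micha{\l}ek and Weigert
\cite{LMW} answered the question: together, the numbers $A_M(\bfa)$ are
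equivalent to Derksen's invariant $\G(M)$ \cite{Der}. Our aim is a simpler
proof of this theorem and of the explicit formula that accompanies it.

\subsection{Two families of divisors}
The variety $X_{\Pi_n}$ is an iterated blow-up of projective space, with
exceptional divisors $S_1,\dots,S_n$. Following Schubert, the authors of
\cite{LMW} move between the two families by the substitution
\begin{equation}\label{eq:LS}
L_i=\sum_{j=1}^n\Bigl(\min(i,j)-\frac{ij}{n+1}\Bigr)S_j .
\end{equation}
Our proof rests on a second link between them, the relation
\[
S_iL_i=0,
\]
which goes back to Klyachko \cite{Kly}. It allows us to work with square-free
monomials only. The degree of a square-free monomial in the $S_i$ on $[X_M]$
is, by definition, a number of flags of flats.

The next definition, whose notation is that of \cite{LMW}, is needed only for
the explicit formula.

\begin{defi}\label{def:C}
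For $\bfb=(b_1<\dots<b_k)$ in $\{1,\dots,n\}$ and positive integers
$\bfc=(c_1,\dots,c_k)$ put $S_\bfb^\bfc:=\prod_i S_{b_i}^{c_i}$. Let
$C_\bfb^\bfc(\bfa)$ be the coefficient of $S_\bfb^\bfc$ when $L^\bfa$ is
expanded by \eqref{eq:LS}, the $S_j$ being treated as indeterminates.

For a matroid $N$ on a nonempty set $H$, let $\gamma_N(l)$ be the absolute
value of the coefficient of $q^l$ in the reduced characteristic polynomial
\[
\chi_N(q):=\frac1{q-1}\sum_{X\subseteq H}(-1)^{|X|}q^{\rk H-\rk X}.
\]
In particular $\gamma_N(l)=0$ unless $0\le l<\rk H$. Similarly,
$\binom dm=0$ unless $0\le m\le d$.
\end{defi}

\subsection{Statements of the main results}
The equivalence of (a) and (c) below is \cite[Theorem~1.12]{LMW}. We have not
found the refinement (b) in the literature.

\begin{thm}\label{thm:G}
Fix $0\le r\le n$. To a loopless matroid $M$ of rank $r+1$ on $n+1$ elements
associate the following three vectors:
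\begin{enumerate}[(a)]
\item all matroidal mixed Eulerian numbers $A_M(\bfa)$,
\item the $\binom nr$ numbers $A_M(\bfa)$ with $\bfa\in\{0,1\}^n$,
\item the invariant $\G(M)$.
\end{enumerate}
Each of them is obtained from each of the others by a $\QQ$-linear map that
depends only on $n$ and $r$. In particular, two such matroids satisfy
$\G(M_1)=\G(M_2)$ if and only if $A_{M_1}(\bfa)=A_{M_2}(\bfa)$ for all $\bfa$.
\end{thm}

The proof in \cite{LMW}, the only earlier one known to us, treats the two
implications by different methods. To pass from (c) to (a), it quotes the
valuativity of $M\mapsto[X_M]$ \cite[Proposition~5.6]{BEST} and the theorem of
Derksen and Fink that $\G$ is the universal valuative invariant
\cite[Theorem~1.4]{DF}. To pass from (a) to (c), it extracts numbers of flags
of flats from a computation on products of smaller permutohedral varieties,
and then quotes a theorem of Bonin and Kung \cite[Theorem~3.3]{BK}.

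We keep from \cite{LMW} the idea of going through flags of flats. Our
observation is that (a), (b) and the flag numbers are the values of one linear
function on three spanning sets of one vector space. This gives both
implications at once, and the theory of valuations drops out. The complete
argument is in Sections~\ref{sec:span} and~\ref{sec:G}, and it quotes no
theorem.

The ingredients themselves are known. Square-free monomials in the $L_i$ are a
standard basis of Klyachko's algebra \cite{Kly,NT}. That square-free monomials
in the $S_i$ span it is contained in the averaging argument of
\cite[Lemma~3.1]{LMW}; compare also the symmetrized Minkowski weights of
\cite{BST}. We obtain both spanning statements from the same few lines. The
comparison of flags with $\G$ is the double count of Bonin and Kung, shortened
by not computing the transition matrix.

Our second result is the explicit formula. The set $\FlFl(k,M)$ of flags of
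$k$ nonempty proper flats is defined in Section~\ref{sec:matroids}.

\begin{thm}\label{thm:formula}
Let $M$ be a matroid of rank $r+1$ on $n+1$ elements and let $\bfa\in\N_0^n$
have sum $r$. Then $A_M(\bfa)$ equals
\[
\sum_{\bfb,\bfc}C_\bfb^\bfc(\bfa)(-1)^{r-k}
\sum_{\substack{\Ff\in\FlFl(k,M)\\ |F_i|=n+1-b_{k+1-i}}}\;
\prod_{i=1}^k\binom{c_{k+1-i}-1}{D_i-\rk F_i}\,
\gamma_{(M|F_{i+1})/F_i}\bigl(\rk F_{i+1}-1-D_i\bigr).
\]
The outer sum is over all monomials $S_\bfb^\bfc$ of degree $r$, the number
$k$ is the length of $\bfb$, and $D_i:=c_k+c_{k-1}+\dots+c_{k+1-i}$.
\end{thm}

\begin{cor}\label{cor:classical}
For a monomial $S_\bfb^\bfc$ of degree $n$ put $b_{k+1}:=n+1$ and
$m_i:=c_1+\dots+c_i-b_i$. Then
\[
\int_{X_{\Pi_n}}S_\bfb^\bfc=(-1)^{n-k}
\binom{n+1}{b_1,b_2-b_1,\dots,b_{k+1}-b_k}
\prod_{i=1}^k\binom{c_i-1}{m_i}\binom{b_{i+1}-b_i-1}{m_i},
\]
and $A(\bfa)=\sum_{\bfb,\bfc}C_\bfb^\bfc(\bfa)\int_{X_{\Pi_n}}S_\bfb^\bfc$.
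\end{cor}

These are corrected forms of Theorem~1.8, Theorem~1.5(1) and Corollary~1.6 in
the arXiv version of \cite{LMW}. The formulas printed there lack the first
binomial coefficient under each product sign, and they are false without it,
see Example~\ref{ex:factor}. The omission does not affect
\cite[Theorem~1.12]{LMW}.

Theorem~\ref{thm:formula} is a sum of instances of Eur's formula for degrees
of monomials in the Chow ring of a matroid \cite[Theorem~3.2]{Eur}, so we
prove that formula as well. Eur expands a monomial completely and keeps track
of the coefficients. Dastidar and Ross \cite{DR} gave a shorter proof, using
psi classes, a product formula over minors and the Huh--Katz formula. We
perform a single step of an expansion like Eur's, after which Weisner's
identities reduce the statement to Pascal's rule.

\section{Combinatorics and Geometry}

\subsection{Matroids}\label{sec:matroids}
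Throughout, $M$ is a matroid of rank $r+1$ on $E=\{0,\dots,n\}$, with rank
function $\rk$ and closure operator $\cl$. We write $M|F$ for restriction and
$M/F$ for contraction. A \emph{flag of length $k$} is a chain of sets
\[
\Ff:\quad \emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k
\subsetneq F_{k+1}=E,
\]
and its \emph{type} is $\{|F_1|,\dots,|F_k|\}\subseteq\{1,\dots,n\}$. We let
$\FlFl(k,M)$ be the set of flags of length $k$ in which $F_0,\dots,F_{k+1}$
are all flats. If $M$ has a loop, then this set is empty and $[X_M]=0$ by
definition, so Theorem~\ref{thm:formula} holds trivially. From now on $M$ is
loopless.

\begin{defi}
An ordering $\sigma=(\sigma_0,\dots,\sigma_n)$ of $E$ \emph{jumps} at
$i\in\{1,\dots,n\}$ if $\sigma_i\notin\cl\{\sigma_0,\dots,\sigma_{i-1}\}$.
Since $\rk\{\sigma_0\}=1$, every ordering has exactly $r$ jumps. For an
$r$-element set $J\subseteq\{1,\dots,n\}$ let
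\begin{align*}
g_J(M)&:=\#\{\text{orderings of $E$ whose set of jumps is $J$}\},\\
\nu_J(M)&:=\#\{\Ff\in\FlFl(r,M)\text{ of type $J$}\}.
\end{align*}
The \emph{$\G$-invariant} $\G(M)$ is the vector $(g_J(M))_J$.
\end{defi}

In \cite{BK,LMW} the invariant is written as the formal sum, over all
orderings, of their $0/1$-sequences of rank increments. Our $g_J(M)$ is the
coefficient of the sequence with ones in the positions $\{0\}\cup J$, and no
other sequences occur. The numbers $\nu_J(M)$ form the \emph{catenary data} of
\cite{BK}.

\subsection{The permutohedral Chow ring}
We recall only what enters the definition of $A_M(\bfa)$, see
\cite{AHK} or \cite[Section~2.2]{LMW}. The graded $\QQ$-algebra
$\CH=\CH(X_{\Pi_n},\QQ)$ has generators $x_F$ of degree one, for
$\emptyset\subsetneq F\subsetneq E$, subject to the relations
\begin{gather}
x_Fx_G=0\quad\text{if $F$ and $G$ are incomparable},\label{eq:quad}\\
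\alpha:=\sum_{F\ni e}x_F\quad\text{does not depend on }e\in E.\label{eq:lin}
\end{gather}
The class $[X_M]$ is defined through the linear function
$\deg_M(y)=\int_{X_{\Pi_n}}[X_M]\,y$ on $\CH^r$. For every flag $\Ff$ of
length $r$ it satisfies
\begin{equation}\label{eq:deg}
\deg_M(x_{F_1}\cdots x_{F_r})=
\begin{cases}1&\text{if }\Ff\in\FlFl(r,M),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

It is convenient to index the divisors by cardinalities.

\begin{defi}\label{def:divisors}
We set
\[
s_j:=\sum_{|F|=j}x_F\quad(1\le j\le n),\qquad
\ell_j:=\sum_F\min(j,|F|)\,x_F-j\alpha\quad(0\le j\le n+1).
\]
The divisors of \cite{LMW} are $S_i=s_{n+1-i}$ and $L_i=\ell_{n+1-i}$, so
$A_M(\bfa)=\deg_M(L^\bfa)$. For $J\subseteq\{1,\dots,n\}$ we write
$s_J:=\prod_{j\in J}s_j$ and $\ell_J:=\prod_{j\in J}\ell_j$.
\end{defi}

Summing \eqref{eq:lin} over $e\in E$ gives $(n+1)\alpha=\sum_F|F|x_F$. This
yields \eqref{eq:LS}, whose coefficients are unchanged under
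$(i,j)\mapsto(n+1-i,n+1-j)$.

\section{Main Theorems}

\subsection{Square-free monomials in the two families}\label{sec:span}
We begin with Klyachko's relation. The representative of $\ell_j$ used in the
proof is taken from \cite[Section~2]{KK}.

\begin{lemma}\label{lem:rel}
We have $\ell_0=\ell_{n+1}=0$, and for $1\le j\le n$
\[
s_j\ell_j=0,\qquad s_j=2\ell_j-\ell_{j-1}-\ell_{j+1}.
\]
\end{lemma}
\begin{proof}
Let $G\subseteq E$. Summing \eqref{eq:lin} over $e\in G$ gives
$|G|\alpha=\sum_F|F\cap G|\,x_F$, hence
\[
\ell_{|G|}=\sum_F\bigl(\min(|F|,|G|)-|F\cap G|\bigr)x_F .
\]
Only sets $F$ incomparable with $G$ have a nonzero coefficient. Thus
$\ell_0=\ell_{n+1}=0$, and $x_G\ell_j=0$ whenever $|G|=j$, so $s_j\ell_j=0$.
The last identity holds because $2\min(j,f)-\min(j-1,f)-\min(j+1,f)$ equals
$1$ for $f=j$ and $0$ for every other integer $f$.
\end{proof}

Let $W_d\subseteq\CH^d$ be the span of all monomials of degree $d$ in
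$\ell_1,\dots,\ell_n$.

\begin{lemma}\label{lem:span}
Each of the families $(s_J)_{|J|=d}$ and $(\ell_J)_{|J|=d}$ spans $W_d$.
\end{lemma}
\begin{proof}
Both families lie in $W_d$ by Lemma~\ref{lem:rel}. We claim that for any
partition $\{1,\dots,n\}=P\sqcup Q$, the classes $\ell_p$ with $p\in P$ and
$s_q$ with $q\in Q$ together span $W_1$. Modulo their span, the sequence
$\ell_0,\dots,\ell_{n+1}$ vanishes at the indices in $P\cup\{0,n+1\}$, and
each remaining term is the average of its two neighbours. Between two
consecutive indices of $P\cup\{0,n+1\}$ the sequence is therefore an
arithmetic progression from $0$ to $0$. So it vanishes identically, as claimed.

Now we use $s_j\ell_j=0$. Taking $P=J$, we see that $s_JW_1$ is spanned by the
$s_{J\cup\{q\}}$ with $q\notin J$. Taking $Q=J$, we see that $\ell_JW_1$ is
spanned by the $\ell_{J\cup\{p\}}$ with $p\notin J$. The lemma follows by
induction on $d$, starting from $W_0=\QQ$.
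\end{proof}

\begin{rem}
Geometrically, $S_iL_i=0$ holds because the morphism given by the $i$-th
hypersimplex contracts every component of $S_i$ to a point.
\end{rem}

\subsection{Flags of flats and Derksen's invariant}\label{sec:G}
The next lemma is the loopless case of \cite[Theorem~3.3]{BK}.

\begin{lemma}\label{lem:count}
There is an invertible rational matrix $(T_{IJ})$, indexed by the $r$-element
subsets of $\{1,\dots,n\}$ and independent of $M$, such that
$g_I(M)=\sum_JT_{IJ}\,\nu_J(M)$.
\end{lemma}
\begin{proof}
Let $I=\{i_1<\dots<i_r\}$. Say that an ordering $\sigma$ \emph{leaves} a flag
$\Ff$ of length $r$ \emph{at $I$} if, for $t=1,\dots,r$, the first entry of
$\sigma$ outside $F_t$ is $\sigma_{i_t}$. Any two flags of the same type $J$
differ by a permutation of $E$, so the number of such $\sigma$ depends only on
$I$ and $J$. Call it $T_{IJ}$.

If $\sigma$ leaves $\Ff$ at $I$, then $i_t\le|F_t|$ for all $t$. Equality
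holds throughout when all $F_t$ are initial segments of $\sigma$. Hence, with
subsets sorted by the sum of their elements, $(T_{IJ})$ is triangular with
positive diagonal.

The sum $\sum_JT_{IJ}\,\nu_J(M)$ counts the pairs $(\sigma,\Ff)$ such that
$\Ff\in\FlFl(r,M)$ and $\sigma$ leaves $\Ff$ at $I$. In such a pair,
$\sigma_{i_t}$ lies outside a flat containing all earlier entries, so the $r$
jumps of $\sigma$ are the elements of $I$. As $\rk F_t=t$, it follows that
$F_t=\cl\{\sigma_0,\dots,\sigma_{i_t-1}\}$. Conversely, if the set of jumps of
$\sigma$ is $I$, then these closures form a flag of flats which $\sigma$
leaves at $I$. So there are exactly $g_I(M)$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Let $|J|=r$. By \eqref{eq:quad}, the class $s_J$ is the sum of
$x_{F_1}\cdots x_{F_r}$ over all flags of type $J$. Hence \eqref{eq:deg} gives
\[
\deg_M(s_J)=\nu_J(M).
\]
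The monomials $L^\bfa$ of degree $r$ span $W_r$. By Lemma~\ref{lem:span}, so
do the square-free ones among them, and so do the $s_J$. Each of these three
families is therefore expressed linearly through each of the others, by
identities in $\CH$ that do not involve $M$. Applying $\deg_M$ gives the
required linear maps between (a), (b) and $(\nu_J(M))_J$.
Lemma~\ref{lem:count} gives those between $(\nu_J(M))_J$ and $\G(M)$.
\end{proof}

\subsection{Explicit formulas}\label{sec:formula}
This subsection is independent of the previous two. For flats $F\subsetneq H$
and an integer $m$ we put
\[
w_m(F,H):=(-1)^m
\sum_{\substack{F\subseteq X\subseteq H\\ \rk X\le \rk F+m}}
(-1)^{|X\setminus F|}.
\]
Then $w_0(F,H)=1$, and $w_m(F,H)=0$ unless $0\le m<\rk H-\rk F$. Parts (a) and
(b) of the next lemma are forms of Weisner's theorem
\cite[Corollary~3.9.3]{Sta}.

\begin{lemma}\label{lem:weisner}
Fix $e\in H\setminus F$ and let $G$ range over the flats with
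$F\subsetneq G\subseteq H$.
\begin{enumerate}[(a)]
\item For $m\ne0$, the number $w_m(F,H)$ is the sum of $w_{m-1}(F,G)$ over all
$G\not\ni e$ of rank $\rk F+m$.
\item The number $w_m(F,H)$ is the sum of $w_m(F,G)$ over all $G\ni e$ of rank
$\rk F+m+1$.
\item We have $w_m(F,H)=\gamma_{(M|H)/F}(\rk H-\rk F-1-m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything vanishes for $m<0$, so let $m\ge0$. Contracting $F$, we may assume
$F=\emptyset$. If $G$ is a flat of rank $p\ge1$, the signs $(-1)^{|X|}$ of its
subsets add up to zero, and so
\begin{equation}\label{eq:mobius}
w_{p-1}(\emptyset,G)=(-1)^p\sum_{\cl X=G}(-1)^{|X|}.
\end{equation}
In the sum defining $w_m(\emptyset,H)$, the sets with $\rk(X\cup\{e\})\le m$
cancel in pairs, by adding or removing $e$. The sets that remain are those
whose closure has rank $m$ and avoids $e$. Together with \eqref{eq:mobius}
this proves (a). The sum of \eqref{eq:mobius} over all $G$ of rank $m+1$ is
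$w_{m+1}(\emptyset,H)+w_m(\emptyset,H)$. Subtracting (a) for $m+1$ proves (b).
Finally, expanding $(q-1)^{-1}=q^{-1}+q^{-2}+\cdots$ shows that the
coefficient of $q^{\rk H-1-m}$ in $\chi_{M|H}$ is $(-1)^mw_m(\emptyset,H)$.
This gives (c), since $w_m\ge0$ by (a) and induction on $m$.
\end{proof}

By part (c), the following is Eur's formula \cite[Theorem~3.2]{Eur}.

\begin{prop}\label{prop:eur}
Let $\Ff$ be a flag of length $k$, let $d_1,\dots,d_k$ be positive integers
with sum $r$, and put $m_j:=d_1+\dots+d_j-\rk F_j$ for $0\le j\le k$. If
$\Ff\in\FlFl(k,M)$, then
\begin{equation}\label{eq:eur}
\deg_M\bigl(x_{F_1}^{d_1}\cdots x_{F_k}^{d_k}\bigr)
=(-1)^{r-k}\prod_{j=1}^k\binom{d_j-1}{m_j}\prod_{j=0}^kw_{m_j}(F_j,F_{j+1}).
\end{equation}
Otherwise the degree is zero.
\end{prop}
\begin{proof}
We use induction on $r-k$.

\emph{Base case $k=r$:} All $d_j$ equal $1$, and for a flag of flats all $m_j$
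equal $0$. The statement is \eqref{eq:deg}.

\emph{Inductive step:} Choose $i$ with $d_i\ge2$ and write the monomial as
$y\,x_{F_i}$, so that $y$ still involves every $x_{F_j}$. Pick
$e\in F_i\setminus F_{i-1}$ and $e'\in F_{i+1}\setminus F_i$, and multiply the
relation $\sum_{G\ni e}x_G-\sum_{G\ni e'}x_G=0$ by $y$. Only sets $G$
comparable with every $F_j$ survive. If such a set contains $e'$, then it
contains $e$ and its two terms cancel. We are left with
\begin{equation}\label{eq:step}
-y\,x_{F_i}=\sum_{\substack{F_{i-1}\subsetneq G\subsetneq F_i\\ e\in G}}y\,x_G
\;+\sum_{\substack{F_i\subsetneq G\subsetneq F_{i+1}\\ e'\notin G}}y\,x_G .
\end{equation}
The inductive hypothesis applies to each $y\,x_G$. If some $F_j$ is not a
flat, then all these terms have degree zero and we are done.

Let now $\Ff\in\FlFl(k,M)$. Only flats $G$ contribute. Since $x_G$ has
exponent one, it brings a factor $\binom0m$ to \eqref{eq:eur}. So only flats
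whose own value of $m$ is zero contribute, and their own factors are
$\binom00w_0=1$. The values $m_j$ with $j\ne i$ are unchanged, and the sign is
reversed. We compare the remaining factors with those in \eqref{eq:eur}.

In the first sum $\rk G=\rk F_{i-1}+m_{i-1}+1$, the value $m_i$ is unchanged,
and
\[
\binom{d_i-1}{m_i}w_{m_{i-1}}(F_{i-1},F_i)\quad\text{is replaced by}\quad
\binom{d_i-2}{m_i}w_{m_{i-1}}(F_{i-1},G).
\]
When adding up these expressions we may allow $G=F_i$: this flat has the
prescribed rank only if $m_i=d_i-1$, and then $\binom{d_i-2}{m_i}=0$. By
Lemma~\ref{lem:weisner}(b) they add up to
$\binom{d_i-2}{m_i}w_{m_{i-1}}(F_{i-1},F_i)$.

In the second sum $\rk G=\rk F_i+m_i$, the value $m_i$ drops by one, and
\[
\binom{d_i-1}{m_i}w_{m_i}(F_i,F_{i+1})\quad\text{is replaced by}\quad
\binom{d_i-2}{m_i-1}w_{m_i-1}(F_i,G).
\]
These expressions add up to $\binom{d_i-2}{m_i-1}w_{m_i}(F_i,F_{i+1})$, by
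Lemma~\ref{lem:weisner}(a) if $m_i\ne0$, and because the binomial coefficient
vanishes if $m_i=0$.

Thus \eqref{eq:step} shows that $\deg_M(y\,x_{F_i})$ is the right-hand side of
\eqref{eq:eur} with $\binom{d_i-2}{m_i}+\binom{d_i-2}{m_i-1}$ in place of
$\binom{d_i-1}{m_i}$. Pascal's rule completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Definition~\ref{def:C} we have
$A_M(\bfa)=\sum_{\bfb,\bfc}C_\bfb^\bfc(\bfa)\deg_M(S_\bfb^\bfc)$. Distinct
sets of equal size are incomparable. So by \eqref{eq:quad}, the class
$S_\bfb^\bfc$ is the sum of $\prod_{i=1}^kx_{F_i}^{c_{k+1-i}}$ over all flags
with $|F_i|=n+1-b_{k+1-i}$. Apply Proposition~\ref{prop:eur} with
$d_i=c_{k+1-i}$ and $m_i=D_i-\rk F_i$. The factor with $j=0$ is $w_0=1$, and
Lemma~\ref{lem:weisner}(c) turns the other factors $w_{m_j}$ into the stated
values of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
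Let $M$ be the boolean matroid, so that $\deg_M=\int_{X_{\Pi_n}}$. The
substitution $x_F\mapsto x_{E\setminus F}$ respects \eqref{eq:quad},
\eqref{eq:lin} and \eqref{eq:deg}. Hence $\int_{X_{\Pi_n}}S_\bfb^\bfc$ is the
sum of the degrees of $\prod_ix_{F_i}^{c_i}$ over all flags with $|F_i|=b_i$.
The multinomial coefficient counts these flags. Each degree is given by
\eqref{eq:eur}, where $w_m(F_i,F_{i+1})=\binom{b_{i+1}-b_i-1}{m}$ because the
corresponding minor has reduced characteristic polynomial
$(q-1)^{b_{i+1}-b_i-1}$. The formula for $A(\bfa)$ follows from
Definition~\ref{def:C}.
\end{proof}

\begin{ex}\label{ex:factor}
For $n=3$, Corollary~\ref{cor:classical} gives the following degrees.
\[
\begin{array}{c|c|c|c|c}
S_1^3,\ S_3^3&S_2^3&S_1S_2S_3&S_1^2S_2,\ S_2S_3^2&
S_1S_2^2,\ S_2^2S_3,\ S_1^2S_3,\ S_1S_3^2\\ \hline
4&12&24&0&-12
\end{array}
\]
From $L_1=\frac14(3S_1+2S_2+S_3)$ we get $A(3,0,0)=1$, the normalized volume
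of a simplex. Deleting the factors $\binom{c_i-1}{m_i}$ changes only the
degree of $S_2^3$, from $12$ to $6$, and leads to the impossible value
$A(3,0,0)=\frac14$. In the proof of \cite[Theorem~3.5]{LMW} the factor is lost
where the $(c_1-1)$-th power of a sum of two divisors is expanded.
\end{ex}

\end{document}
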